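# Potential Functions for Arbitrary Attractors: Decomposition Scheme and the Roles of Chaos and Strangeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Tan, Yuan, Yuan and Ao built a potential function for one piecewise Lorenz-like model and argued that the gradient part of the vector field disappears on its attractor. We construct a potential for every attractor of every smooth flow in $\mathbb R^n$, $n\ge3$, whose gradient part and dissipation coefficient decay faster than exponentially along almost every trajectory. The potential is $C^{1,\alpha}$ for all $\alpha<1$, and $\alpha=1$ is impossible. We then prove two obstructions that apply to all $C^1$ potentials. If an attractor of dimension less than $u+2$ carries an SRB measure with $u\ge1$ positive exponents, the gradient part cannot vanish uniformly, and this threshold is sharp. If an exponentially stable attractor admits a decomposition with a continuous positive definite dissipation matrix, its dimension is an integer. Consequently, the Freidlin–Wentzell quasi-potential is not $C^1$ on any neighborhood of the classical Lorenz attractor, or of any hyperbolic attractor of fractional dimension.

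> A potential function splits a vector field into a gradient part, which crosses the level surfaces, and a rotation part, which moves along them. Near a stable limit cycle the gradient part can be made to fade out continuously. This paper examines how much of that picture holds for complicated attractors. Along typical trajectories it can always be arranged. In stronger senses it fails, and chaos and fractal geometry cause the failure in different ways.

## I. INTRODUCTION

Consider the system
$$\dot x=f(x),\qquad x\in\mathbb R^n,$$
where $f$ is $C^\infty$ and generates a complete flow $\phi_t$. Wilson and Conley showed that every attractor has a Lyapunov function [1,2]. Nonequilibrium theory asks for more: a potential together with a well-behaved splitting of $f$ into gradient and rotation parts [3,4].

Ma *et al.* [5] gave such a splitting for a piecewise model whose return map is a baker's map. Their construction depends on exact self-similarity. More recently, Mou, Qi, Shen and Yi [6] obtained a regular splitting with a prescribed dissipation matrix near any normally contracting invariant manifold. They state that this regularity is believed to fail for strange attractors, but that no counterexample is known.

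We remove the dependence on a model from [5], and we prove the failure anticipated in [6] for two large classes of attractors.

Section II gives the definitions, and Section III treats the two Lorenz examples. Sections IV and V construct and verify the potential (Propositions 1 and 2). Section VI discusses earlier work. Section VII proves the obstructions due to chaos (Proposition 4) and strangeness (Proposition 6), and applies them to the quasi-potential (Proposition 7).

## II. POTENTIAL FUNCTION

**Definition 1 (Attractor).** An attractor $\mathbb A$ is a nonempty, compact, invariant, asymptotically stable set. We write $\mathcal B$ for its basin and $d(x)=\operatorname{dist}(x,\mathbb A)$. It is *exponentially stable* if there are $C,\beta>0$ such that
$$d(\phi_tx)\le Ce^{-\beta t}d(x)\tag{1}$$
for all $t\ge0$ and all $x$ near $\mathbb A$.

By stability, $\mathbb A$ contains the unstable manifolds of its points and all periodic orbits in $\mathcal B$.

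**Definition 2 (Potential Function).** A potential is a $C^1$ function $\Psi$ on a neighborhood of $\mathbb A$ such that:

(a) $\dot\Psi=f\cdot\nabla\Psi\le0$;

(b) $\nabla\Psi$ vanishes exactly on $\mathbb A$;

(c) $\Psi=0$ on $\mathbb A$ and $\Psi>0$ elsewhere.

Conditions (a) and (b) are those of [5], whose example also satisfies (c). Level and sublevel sets for small values are always taken inside a fixed compact neighborhood of $\mathbb A$.

**Definition 3 (Chaotic Attractor).** We call $\mathbb A$ *chaotic of index $u\ge1$* if it carries an ergodic invariant probability $\mu$ with $u$ positive Lyapunov exponents, exactly one zero exponent (that of the flow direction), and absolutely continuous conditional measures on weak unstable manifolds. Such a $\mu$ is a hyperbolic Sinai–Ruelle–Bowen (SRB) measure.

### A. Decomposition Scheme

Off $\mathbb A$, a decomposition is an identity
$$f=-D\nabla\Psi+Q\nabla\Psi,\tag{2}$$
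with $D$ symmetric positive semidefinite and $Q$ antisymmetric. For a given $D$, a suitable $Q$ exists exactly when
$$f\cdot\nabla\Psi+\nabla\Psi\cdot D\nabla\Psi=0.\tag{3}$$
The choice made in [5] is
$$D=\kappa I,\qquad \kappa=-\frac{\dot\Psi}{|\nabla\Psi|^2},\qquad Q=\frac{f\,\nabla\Psi^{T}-\nabla\Psi\, f^{T}}{|\nabla\Psi|^2}.$$
Its gradient part $G=-\kappa\nabla\Psi$ is the component of $f$ normal to the level surface. By (3), every other choice has $|D\nabla\Psi|\ge|G|$. Lower bounds on $|G|$ therefore hold for all decompositions.

The gradient part can vanish on the attractor in three senses.

- **(V1)** $G\to0$ along almost every trajectory in $\mathcal B\setminus\mathbb A$.
- **(V2)** $G(x)\to0$ uniformly as $d(x)\to0$.
- **(V3)** Equation (3) holds with $D$ continuous and positive definite on a full neighborhood of $\mathbb A$.

Clearly (V3) implies (V2), and (V2) implies (V1).

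## III. GEOMETRIC AND CLASSICAL LORENZ ATTRACTORS

### A. The Piecewise Model

These senses are not distinguished in [5], but they already differ there. In the saddle region of that model, $f=(0,y,-z)$. At the points $(3^{-m},1,1)$, which lie at centers of gaps of the Cantor set, the potential of [5] has gradient equal to a positive multiple of $(0,-1,1)$. Hence $G=f$ and $|G|=\sqrt2$ at points converging to the attractor. That potential does not satisfy (V2), and the limit computed in [5] should be understood along typical trajectories.

### B. The Lorenz Equations

The system
$$\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z$$
has a singular-hyperbolic attractor $\mathbb A_L$, by Tucker's computer-assisted theorem [7]. This attractor carries a hyperbolic SRB measure [7,8], so it is chaotic of index 1. It has zero volume because $\operatorname{div}f=-41/3$.

## IV. CONSTRUCTION OF THE POTENTIAL FUNCTION

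Let $\mathbb A$ be any attractor, with $n\ge3$. We transport one surface by the flow and corrugate it until it is nearly tangent to $f$ at most points. The use of small, rapid oscillations to control a first derivative goes back to Nash [9].

By [1], there is a proper $C^\infty$ function $V_0:\mathcal B\to[0,\infty)$ with zero set $\mathbb A$ and with $\dot V_0<0$ elsewhere. Every trajectory in $\mathcal B\setminus\mathbb A$ crosses the compact hypersurface $S=\{V_0=1\}$ once, transversally. Thus $x=\phi_t(s)$ defines smooth coordinates $(s,t)\in S\times\mathbb R$ on $\mathcal B\setminus\mathbb A$.

### A. Definition of the Seed Function

Let $\nu(s)$ be the unit normal of $S$. Choose a two-dimensional subspace $\Pi$ such that $\nu(s)\notin\Pi$ for almost every $s$. Since $n\ge3$, almost every $\Pi$ has this property, by Fubini's theorem. With an orthonormal basis $e_1,e_2$ of $\Pi$, put
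$$\omega_k=\cos(1/k)\,e_1+\sin(1/k)\,e_2,\qquad k\ge1.$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[0,\infty)$, and $|\chi'|\le2$. Put
$$\chi_k(t)=\chi\big(4^k(t-k)\big)\,\chi\big(4^k(k+1-t)\big).$$

**Definition 4 (Seed Function).**
$$\mathcal F(s,t)=\sum_{k\ge1}4^{-k-2}\chi_k(t)\sin\theta_k,\qquad \theta_k=e^{k^2}\,\omega_k\cdot s+2^{-k}(t-k).$$

For $t\in[k,k+1]$ we have $\chi_k(t)=1$, and at most one other cutoff, $\chi_{k-1}$ or $\chi_{k+1}$, is nonzero. The $t$-derivative of the $k$th term is at most $4^{-k-2}(2\cdot4^k+2^{-k})<1/4$ in absolute value. So $\sigma=t+\mathcal F$ satisfies
$$|\sigma-t|\le1,\qquad \tfrac12\le\dot\sigma\le\tfrac32.\tag{4}$$

### B. The Potential

Choose a smooth $H:\mathbb R\to(0,\infty)$ with $H'<0$, $H(-\infty)=\infty$, and
$$H(\sigma)=\exp(-2\sigma^2+\sigma^{3/2})\qquad(\sigma\ge1).$$
Define
$$\Psi=H(\sigma),\qquad \Psi_\infty=\exp(-\sigma^3-\sigma)\tag{5}$$
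on $\mathcal B\setminus\mathbb A$, and extend both by zero on $\mathbb A$. They have the same level surfaces, and hence the same gradient part $G$.

## V. VERIFICATION OF THE POTENTIAL FUNCTION

### A. Regularity, Monotonicity and the Attractor

**Proposition 1 (Potential for Every Attractor).** *The functions (5) are potentials on the whole basin and decrease strictly along trajectories outside $\mathbb A$. The function $\Psi$ is smooth off $\mathbb A$ and locally $C^{1,\alpha}$ on $\mathcal B$ for every $\alpha<1$. The function $\Psi_\infty$ is $C^\infty$ on $\mathcal B$.*

*Proof.* Off $\mathbb A$, both functions are smooth and positive. By (4) they decrease strictly, so their gradients do not vanish there. It remains to study them as $t\to\infty$.

Let $t(x)\in[k,k+1]$. The backward orbit of $x$ reaches $S$ without leaving the compact set $\{V_0\le1\}$. Comparing it with an orbit in $\mathbb A$, Gronwall's inequality gives
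$$d(x)\ge e^{-O(k)}.\tag{6}$$

The derivatives of $\phi_{-k}$ at $x$ of any fixed order are at most $e^{O(k)}$. Since $\phi_{-k}x$ lies in the compact set $\{0\le t\le1\}$, the same bound holds for the derivatives of the coordinates $(s,t)$. The frequencies active at $x$ are $e^{k^2+O(k)}$. Therefore $|\nabla^j\sigma|\le e^{jk^2+O(k)}$ for each fixed $j$, and
$$|\nabla\Psi|\le e^{-k^2+k^{3/2}+O(k)},\qquad |\nabla^2\Psi|\le e^{k^{3/2}+O(k)}.\tag{7}$$

By (6), $\Psi$ and $\nabla\Psi$ tend to zero faster than any power of $d$. So $\Psi$ is $C^1$, with zero gradient on $\mathbb A$. Every derivative of $\Psi_\infty$ is at most $e^{-k^3+O(k^2)}$, so $\Psi_\infty$ is smooth and flat on $\mathbb A$.

For the Hölder estimate, take $x,y$ with $t(x)\in[k,k+1]$, $k$ large, and $t(x)\le t(y)\le\infty$. If $|x-y|\ge e^{-k^2}$, the first bound in (7) gives
$$|\nabla\Psi(x)-\nabla\Psi(y)|\le C_\alpha|x-y|^\alpha.$$
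If $|x-y|<e^{-k^2}$, then $t$ changes by less than 1 along the segment from $x$ to $y$, because $|\nabla t|\le e^{O(k)}$. The second bound in (7) then gives the same estimate. ∎

### B. Decay of the Gradient Part

**Proposition 2 (Vanishing along Trajectories).** *Let $\Psi$ be given by (5).*

(a) *For almost every $x\in\mathcal B\setminus\mathbb A$, as $t\to\infty$,*
$$\kappa(\phi_tx)\le e^{-t^{3/2}+O(t)},\qquad |G(\phi_tx)|\le e^{-t^2+O(t)}.\tag{8}$$

(b) *For every $x\in\mathcal B\setminus\mathbb A$, (8) holds outside a set of times of finite total length. In particular, $\int_0^\infty|G(\phi_tx)|\,dt<\infty$.*

(c) *By contrast, for any potential with Lipschitz gradient, $\int^\infty\kappa\,dt=\infty$ on every trajectory in $\mathcal B\setminus\mathbb A$.*

*Proof.* We may take $x=s\in S$. Differentiating $\sigma(\phi_ts)=t+\mathcal F(s,t)$ along $S$ gives
$$|\nabla\sigma|\ge e^{-O(t)}|\nabla_S\mathcal F|.$$
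Moreover,
$$|G|=\frac{\dot\sigma}{|\nabla\sigma|},\qquad \kappa=\frac{\dot\sigma}{|H'(\sigma)|\,|\nabla\sigma|^2},$$
and $|H'(\sigma)|=e^{-2k^2+k^{3/2}+O(k)}$ for $t\in[k,k+1]$. Thus (8) holds at those $t\in[k,k+1]$ for which
$$|\nabla_S\mathcal F(s,t)|\ge e^{k^2-O(k)}.\tag{9}$$
Let $\pi_s$ denote orthogonal projection onto $T_sS$. On this time interval,
$$\nabla_S\mathcal F=\pi_s(c\,\omega_k+c'\omega_{k\pm1}),\qquad c=4^{-k-2}e^{k^2}\cos\theta_k,$$
where $c'$ comes from the neighboring term, if one is active.

(a) In a fixed disc of $\Pi$, the set of $y$ with $|\cos(e^{k^2}\omega_k\cdot y)|<2^{1-k}$ has area $O(2^{-k})$. By the Borel–Cantelli lemma, almost every $y$ lies in only finitely many of these sets.

Where $\nu(s)\notin\Pi$, the orthogonal projection $S\to\Pi$ is a submersion, so preimages of null sets are null. Hence, for almost every $s$ and all large $k$, we have $|\cos\theta_k|\ge2^{-k}$ throughout $[k,k+1]$.

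For such $s$, the map $\pi_s$ is injective on $\Pi$. Whatever the value of $c'$,
$$|c\,\omega_k+c'\omega_{k\pm1}|\ge|c|\sin\frac1{k(k+1)}.$$
This proves (9).

(b) Put $\alpha_k=1/(2k(k+1))$. For $j\ne k$, the lines spanned by $\omega_j$ and $\omega_k$ make an angle of at least $\alpha_j+\alpha_k$. So, for any fixed $s$, the inequality $|\pi_s\omega_k|\ge\sin\alpha_k$ fails for at most one $k$.

Remove from $[k,k+1]$ the times at which a neighboring cutoff is nonzero. They have length $O(4^{-k})$. Also remove the times at which $|\cos\theta_k|<4^{-k}$. Since $\dot\theta_k=2^{-k}$, these have length $O(2^{-k})$. The removed lengths are summable, and for large $k$ (9) holds at all remaining times. Integrability follows because $|G|\le|f|$ is bounded along the trajectory.

(c) A nonnegative function with Lipschitz gradient satisfies $|\nabla\Psi|^2\le C\Psi$ near $\mathbb A$. Hence $\kappa\ge-C^{-1}\frac{d}{dt}\log\Psi$, and $\Psi\to0$ along the trajectory. ∎

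Thus (V1) can always be achieved, even by a $C^\infty$ potential. If $\kappa$ is also to be integrable along trajectories, the Hölder range in Proposition 1 is optimal.

## VI. COMPARISON WITH RELATED WORKS

The existence of smooth Lyapunov functions is classical [1,2], and we use it as an input. Giesl, Hafstein and Suhr [10] can also prescribe $\dot\Psi$ on compact sets away from the recurrent dynamics. These results do not control the quotients $G$ and $\kappa$ near the attractor, which is the content of Proposition 2. Tu [11] computes potentials with neural networks and lists chaotic attractors as a future direction.

For prescribed $D$, the natural solution of (3) is the Freidlin–Wentzell quasi-potential [4]. It is regular near a linearly stable equilibrium [12] and near a normally contracting manifold [6]. Cameron and Yang [13] computed it numerically for the Lorenz equations at lower values of the Rayleigh parameter.

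Singular quasi-potentials have long been studied in physics. Graham and Tél [14] related singularities to nonintegrability, and Graham, Hamm and Tél [15] examined potentials of systems with fractal attractors or repellers. In weak KAM theory, Cannarsa, Chen and Cheng [16, Proposition 4.1] give an example on the torus in which singularities accumulate on an Aubry set. To our knowledge, the general dimension criteria below are new, as is their consequence for the Lorenz equations.

## VII. CHAOTIC ATTRACTOR AND STRANGE ATTRACTOR

### A. Chaos Obstructs Uniform Vanishing

If $G$ is small on a whole level surface, then a small continuous perturbation of $f$ leaves the enclosed region invariant in both time directions. We show that this forces the attractor to extend in a stable direction.

Call $\mathbb A$ *almost tangentially enclosed* if there are smooth compact domains $N_j$ such that
$$\mathbb A\subset N_j\subset\{d\le1/j\},\qquad |f\cdot\nu|\le1/j\ \text{ on }\partial N_j,$$
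where $\nu$ is the unit normal.

Let $p$ be a hyperbolic periodic point, and let $P$ be its return map on a transverse hyperplane $\Sigma$. A *stable disc* is a compact disc $\Delta$ in the stable manifold of $P$ that contains $p$ in its interior and satisfies $P\Delta\subset\Delta$ and $\bigcap_m P^m\Delta=\{p\}$. A *continuum* is a compact connected set.

**Proposition 3 (Stable Continua).** *Let $\mathbb A$ be almost tangentially enclosed. Let $p\in\mathbb A$ be a hyperbolic periodic point with $u\ge1$ unstable multipliers and a stable disc $\Delta$. Suppose that $\mathbb A\cap\Sigma$ contains a $C^1$ disc of dimension $u$ crossing $\Delta$ transversally at a point other than $p$. Then $\mathbb A\cap\Delta$ contains a continuum joining $p$ to $\partial\Delta$.*

*Proof.* **Step 1: coordinates.** Choose coordinates $(a,b)$ on $\Sigma$ near $p$ in which the local unstable and stable manifolds are $\{b=0\}$ and $\{a=0\}$. Write $P=(P^u,P^s)$ and $\Lambda=\partial_aP^u(0)$. With adapted norms, on a small box $|a|,|b|\le r$ we have
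$$|P^s|\le\lambda|b|,\qquad |(P^{-1})^u|\le\lambda|a|,\qquad |P^u-\Lambda a|\le\zeta|a|,\tag{10}$$
where $\|\Lambda^{-1}\|\le\lambda$ and $\lambda(1+\zeta)<1$.

Iterating the given disc forward, we find in $\mathbb A$ a graph
$$\Gamma=\{(a,g(a)):|a|\le r'\},\qquad 0<2\rho\le|g|\le r,\qquad 0<r'\le r.$$

**Step 2: perturbation.** Extend $(f\cdot\nu)\nu$ from $\partial N_j$ with a cutoff and subtract it from $f$. This gives a smooth field $f_j$ tangent to $\partial N_j$, with $\sup|f_j-f|\le1/j$. Its flow preserves $N_j$ in both time directions.

By Gronwall's inequality and transversality, its return map $P_j$ and the inverse $P_j^{-1}$ are defined and continuous on the box for large $j$. They converge uniformly to $P$ and $P^{-1}$. Bound the errors by $(1-\lambda)\epsilon_j$, where $0<\epsilon_j\to0$. Fix a large $j$ and write $\epsilon=\epsilon_j$.

**Step 3: an orbit that stays in the box.** We use the standard fixed point argument for covering relations (cf. [17]). Given $a_0,\dots,a_{m-1}$ of norm at most $r'$, put $a_m=0$, $b_0=g(a_0)$ and $b_{i+1}=P_j^s(a_i,b_i)$. Then $|b_i|\le r$. Define
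$$a_i'=\Lambda^{-1}\big(a_{i+1}-P^u_j(a_i,b_i)+\Lambda a_i\big).$$
By (10), $|a_i'|\le\lambda((1+\zeta)r'+\epsilon)\le r'$. Brouwer's theorem gives a fixed point of $(a_i)\mapsto(a_i')$, which is an orbit segment of $P_j$ starting on $\Gamma$.

Letting $m\to\infty$, compactness gives a full forward orbit $z_i=(a_i,b_i)$ in the box, with $z_0\in\Gamma$. It lies in $N_j$. Again by (10),
$$|a_i|\le\lambda|a_{i+1}|+(1-\lambda)\epsilon,\qquad |b_{i+1}|\le\lambda|b_i|+(1-\lambda)\epsilon.$$
So $|a_i|\le\epsilon$ for all $i$, and $\limsup|b_i|\le\epsilon$.

Let $y\in N_j$ be an accumulation point of this orbit. All backward iterates of $y$ are also accumulation points, so they lie in $\{|a|,|b|\le\epsilon\}$.

**Step 4: pulling back a short path.** The boundary $\partial N_j$ is tangent to $f_j$ and therefore transverse to $\Sigma$ near $p$. Hence $N_j\cap\Sigma$ is locally path connected there. Join $y$ to some $z_m$ by a path in
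$$N_j\cap\{|a|\le2\epsilon,\ |b|<\rho\}.$$

Apply $P_j^{-1}$ repeatedly. As long as the path lies in this set, (10) shows that its next image lies in $N_j\cap\{|a|\le2\epsilon\}$. After $m$ steps its endpoint would be $z_0$, where $|b|\ge2\rho$. So there is a first step at which the path reaches $|b|=\rho$. An initial piece of that image lies in $N_j\cap\{|a|\le2\epsilon,\ |b|\le\rho\}$ and runs from $\{|b|\le\epsilon\}$ to $\{|b|=\rho\}$.

Let $j\to\infty$. A subsequential Hausdorff limit of these pieces is a continuum $Z\subset\mathbb A\cap\{a=0\}$ containing $p$ and a point with $|b|=\rho$.

For large $m$, the disc $P^m\Delta$ is a small neighborhood of $p$ in $\{a=0\}$ that does not contain $Z$. By the boundary bumping lemma, the component of $p$ in $Z\cap P^m\Delta$ reaches the boundary of that disc. Pulling it back by $P^m$ finishes the proof. ∎

We next recall three standard facts of Pesin theory for the measure $\mu$ of Definition 3. There are a compact set $K$ with $\mu(K)>0$ and a splitting $\mathbb R^n=E\oplus E'$, with $\dim E=u+1$, such that the following hold.

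- **(P1) Local manifolds** [18]. Each $x\in K$ has a local strong stable manifold $W^s(x)$ and a local weak unstable manifold $W^{cu}(x)$. They are graphs of small slope over fixed closed balls in $E'$ and $E$, respectively, and vary continuously with $x$.
- **(P2) Absolute continuity** [18]. Holonomy along the discs $W^s(x)$, $x\in K$, from any plane parallel to $E$ to any of the discs $W^{cu}$, increases $(u+1)$-volume by at most a fixed factor.
- **(P3) Closing** ([19]; for flows, [20]). For $\mu$-almost every $x\in K$, the hyperplane $\Sigma_x=x+f(x)^\perp$ contains hyperbolic periodic points $p_i\to x$ with $u$ unstable multipliers. They have stable discs $\Delta_i$ converging in $C^1$ to a disc $\Delta(x)$ around $x$, which is the trace on $\Sigma_x$ of a local weak stable manifold of $x$.

The convergence in (P3) comes with the usual closing construction: $\Delta_i$ and $\Delta(x)$ are graph transforms through the same Pesin charts, over return times tending to infinity.

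Let $\mathcal H^m$ denote $m$-dimensional Hausdorff measure.

**Proposition 4 (Persistence of the Gradient Part).** *Let $\mathbb A$ be chaotic of index $u$, with $\mathcal H^{u+2}(\mathbb A)=0$. There is $\delta>0$, depending only on $f$ and $\mathbb A$, such that every potential satisfies*
$$\max_{\{\Psi=c\}}|G|\ge\delta\qquad\text{for all sufficiently small }c>0.$$
*In particular, (V2) is impossible for every chaotic attractor of zero volume in $\mathbb R^3$, including $\mathbb A_L$.*

*Proof.* Suppose no such $\delta$ exists. For each $j$ there are then a potential and arbitrarily low levels on which $|G|<1/j$. These levels are regular. Approximating the potential in $C^1$ by a smooth function, and taking the corresponding sublevel set, shows that $\mathbb A$ is almost tangentially enclosed.

Take a $\mu$-typical $x\in K$. The $u$-dimensional disc $W^{cu}(x)\cap\Sigma_x$ lies in $\mathbb A$ and crosses $\Delta_i$ transversally for large $i$. The crossing point is not $p_i$. Otherwise $x$ would be backward asymptotic to a periodic orbit, whereas its backward time averages converge to the nonperiodic measure $\mu$.

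Proposition 3 gives continua in $\mathbb A\cap\Delta_i$ joining $p_i$ to $\partial\Delta_i$. Take a Hausdorff limit and slide it, near $x$, along the flow into $W^s(x)$. We conclude that $\mathbb A\cap W^s(x)$ contains a nontrivial continuum for $\mu$-almost every $x\in K$.

By the SRB property, there are a disc $W=W^{cu}(x_0)$, a number $\rho>0$, and a compact set $X\subset K\cap W$ of positive $(u+1)$-volume, such that $\mathbb A\cap W^s(x)$ contains a continuum of diameter at least $\rho$ for every $x\in X$.

Cover $\mathbb A$ by small open sets $Y_i$ of diameters $r_i$, and put
$$X_i=\{x\in X:W^s(x)\cap Y_i\ne\emptyset\}.$$
Suppose one of these stable discs meets $Y_i$ at a point $y$. By (P1), every stable disc meeting $Y_i$ crosses the plane $y+E$ within $Cr_i$ of $y$. By (P2), $\operatorname{vol}X_i\le C'r_i^{u+1}$.

The diameters in an open cover of a continuum sum to at least its diameter. Hence $\sum_{i:\,x\in X_i}r_i\ge\rho$ for each $x\in X$. Integrating over $X$ gives
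$$\rho\operatorname{vol}X\le C'\sum_i r_i^{u+2}.$$
Thus $\mathcal H^{u+2}(\mathbb A)>0$, a contradiction. ∎

### B. Strangeness Obstructs a Continuous Dissipation Matrix

No chaos is assumed in this subsection. We use the fact that characteristics of a $C^1$ solution of (3) can be continued in both time directions. The same fact underlies Fathi's regularity theorem for Hamilton–Jacobi equations [21].

**Proposition 5 (Convexity at Small Scales).** *Let $\mathbb A$ be exponentially stable and admit a potential satisfying (V3). Then, uniformly for $a,b\in\mathbb A$,*
$$d\Big(\frac{a+b}2\Big)=o(|a-b|)\qquad\text{as }|a-b|\to0.\tag{11}$$

*Proof.* For a path $\xi$ near $\mathbb A$, define the action
$$\mathcal I[\xi]=\frac14\int|\dot\xi-f(\xi)|_{D^{-1}}^2\,dt,\qquad |v|^2_{D^{-1}}=v\cdot D^{-1}v.$$
Equation (3) gives
$$\tfrac14|\dot\xi-f|^2_{D^{-1}}-\frac d{dt}\Psi(\xi)=\tfrac14|\dot\xi-f-2D\nabla\Psi|^2_{D^{-1}}.\tag{12}$$
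So the increase of $\Psi$ along a path is at most its action. Equality holds on *characteristics*, the solutions of $\dot\xi=f+2D\nabla\Psi$. By Peano's theorem, a characteristic passes through every point.

**Step 1: $\Psi$ is comparable to $d^2$.** Let $a\in\mathbb A$ be nearest to $x$. The path $\phi_{t-1}(a+t(x-a))$, $0\le t\le1$, runs from $\mathbb A$ to $x$ with action $O(d(x)^2)$. Thus $\Psi\le Cd^2$.

A backward characteristic from $x$ stays in $\{\Psi\le\Psi(x)\}$. It therefore exists for all $t\le0$ and has total action at most $\Psi(x)$. By (1), choose $T_0$ with $d\circ\phi_{T_0}\le d/2$ near $\mathbb A$. The Gronwall and Cauchy–Schwarz inequalities give
$$d(\xi(t))\le\tfrac12d(\xi(t-T_0))+C\sqrt{\Psi(x)}\qquad(t\le0).$$
Taking the supremum over $t\le0$ yields $d(x)\le2C\sqrt{\Psi(x)}$. Hence, near $\mathbb A$,
$$c_0d^2\le\Psi\le C_0d^2.\tag{13}$$

**Step 2: characteristics leave at a bounded rate.** On an interval $[t_0,t]$ of length at most $h\le1$, the same two inequalities and (13) give
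$$d(\xi(t))\le Cd(\xi(t_0))+C\sqrt{h\,\Psi(\xi(t))}\le Cd(\xi(t_0))+C'\sqrt h\,d(\xi(t)).$$
Fix $h$ with $C'\sqrt h\le1/2$. Then $d$ grows by at most a factor $2C$ on each such interval.

**Step 3: comparison of three paths.** Fix $T\ge1$. For $a,b\in\mathbb A$, write
$$m=\frac{a+b}2,\qquad w=\frac{b-a}2,\qquad r=|w|,\qquad x=\phi_{-T}m.$$
In this step, $O$ and $o$ refer to $r\to0$. They may depend on $T$ but are uniform in $a,b$.

We have $d(x)=O(r)$. By Step 2, a characteristic with $\xi(-T)=x$ exists on $[-T,0]$ and satisfies $d(\xi)=O(r)$. By (13), its action is $O(r^2)$.

Write paths as $\xi(t)=\phi_t(v(t))$. With $J=\partial\phi_t(v)$, the action becomes
$$\frac14\int_{-T}^0\dot v\cdot B(t,v)^{-1}\dot v\,dt,\qquad B(t,v)=J^{-1}D(\phi_tv)(J^{-1})^{T}.$$
For our characteristic, $v(-T)=m$ and $\int|\dot v|^2=O(r^2)$, so $|v-m|=O(r)$. For any path obeying these two bounds, replacing $B(t,v)$ by $B(t,m)$ changes the action by $o(r^2)$, by uniform continuity.

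Put
$$M=\int_{-T}^0B(t,m)\,dt,\qquad \|y\|^2=y\cdot M^{-1}y.$$
With the frozen coefficient $B(t,m)$, the least action for a displacement $y$ is $\frac14\|y\|^2$. It is attained by $\dot v=B(t,m)M^{-1}y$.

Let $y=v(0)-m$ be the displacement of our characteristic. Equality in (12) gives
$$\Psi(m+y)\ge\Psi(x)+\tfrac14\|y\|^2-o(r^2).$$
Now take the frozen minimizers from $v=m\pm w$ to $v=m+y$. They start at $\phi_{-T}b$ and $\phi_{-T}a$, where $\Psi=0$. Therefore
$$\Psi(m+y)\le\tfrac14\|y\mp w\|^2+o(r^2).$$
Average these two upper bounds and use the parallelogram law. This yields
$$\Psi(x)\le\tfrac14\|w\|^2+o(r^2).$$

**Step 4: contraction.** Since $M\ge\int_{-1}^0B(t,m)\,dt$, we have $\|w\|\le C_1r$ with $C_1$ independent of $T$. By (13), $d(x)\le C_2r$ for all sufficiently small $r$, with $C_2$ also independent of $T$. Then (1) gives
$$d(m)\le CC_2e^{-\beta T}r.$$
As $T$ is arbitrary, (11) follows. ∎

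**Proposition 6 (Integer Dimension).** *If an exponentially stable attractor admits a potential satisfying (V3), then its Hausdorff and box-counting dimensions are equal to the same integer.*

*Proof.* Call a local Hausdorff limit of sets $(\mathbb A-a_i)/r_i$, with $a_i\in\mathbb A$ and $r_i\to0$, a *blow-up*. Every such sequence has a convergent subsequence. By (11), each blow-up is closed under midpoints and hence is convex. Let $\ell$ be the largest dimension of a blow-up.

**Upper bound.** Fix a small $\epsilon>0$. By compactness, for all small $r$ and all $a\in\mathbb A$, the part of $\mathbb A$ within distance $r$ of $a$ lies within $\epsilon r$ of an $\ell$-plane. It can therefore be covered by $C\epsilon^{-\ell}$ balls of radius $4\epsilon r$ centered in $\mathbb A$, where $C$ depends only on $n$. Iteration gives
$$\overline{\dim}_B\mathbb A\le\frac{\log(C\epsilon^{-\ell})}{\log(1/(4\epsilon))}.$$
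Letting $\epsilon\to0$ gives $\overline{\dim}_B\mathbb A\le\ell$.

**Lower bound.** We use Michael's iteration for paraconvex sets [22]. For all small $\rho$, any convex combination of points of $\mathbb A$ lying in a ball of radius $\rho$ is at distance less than $\rho/2$ from $\mathbb A$. Otherwise Carathéodory's theorem and compactness would produce a nonconvex blow-up.

Let $g$ be a continuous map from a simplex into $\{d<\rho\}$. Take a finite partition of unity $(\psi_a)$ subordinate to the sets $\{z:|g(z)-a|<\rho\}$, $a\in\mathbb A$. Then $g_1=\sum\psi_a a$ satisfies
$$|g_1-g|<\rho,\qquad d\circ g_1<\rho/2.$$
Repeating with $\rho/2,\rho/4,\dots$ gives a continuous map $g_\infty$ into $\mathbb A$ with $|g_\infty-g|\le2\rho$.

Choose an $\ell$-simplex in an $\ell$-dimensional blow-up. For any $\epsilon>0$ and large $i$, the construction applies to $g(z)=a_i+r_iz$ with $\rho=\epsilon r_i$. Project $(g_\infty-a_i)/r_i$ orthogonally onto the plane of the simplex. The resulting map is within $2\epsilon$ of the identity. For small $\epsilon$, Brouwer's theorem shows that its image contains an $\ell$-ball. Hence $\mathcal H^\ell(\mathbb A)>0$. ∎

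Every uniformly hyperbolic attractor is exponentially stable. Indeed, the stable leaf through a nearby point $x$ meets the weak unstable disc of a nearest point of $\mathbb A$ within distance $Cd(x)$ of $x$, and that disc lies in $\mathbb A$. So Proposition 6 excludes (V3) for all hyperbolic attractors of fractional dimension.

### C. Consequence for the Quasi-Potential

For a smooth positive definite $D$, the quasi-potential $V(x)$ is the infimum of $\mathcal I$ over paths of any duration from $\mathbb A$ to $x$. Near $\mathbb A$, it vanishes exactly on $\mathbb A$ and solves (3) wherever it is differentiable [4,6].

**Proposition 7 (Singularity of the Quasi-Potential).** *For any such $D$, the function $V$ is not $C^1$ on any neighborhood of $\mathbb A$ in either of the following cases:*

(a) *$\mathbb A$ is chaotic of index $u$ and $\mathcal H^{u+2}(\mathbb A)=0$, as for the classical Lorenz attractor;*

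(b) *$\mathbb A$ is exponentially stable and has noninteger Hausdorff or box-counting dimension.*

*Proof.* Suppose $V$ is $C^1$ near $\mathbb A$, and let $\nabla V(x)=0$ with $x$ close to $\mathbb A$. By (12), a characteristic through $x$ locally minimizes the action. Together with the momentum $p=\nabla V$, it therefore solves Hamilton's equations for $f\cdot p+p\cdot Dp$.

The set $\{p=0\}$ is invariant under these equations. So the characteristic is the trajectory $\phi_tx$, and $V$ is constant on it. Letting $t\to\infty$ gives $V(x)=0$, and hence $x\in\mathbb A$.

Thus $V$ is a potential satisfying (V3). This contradicts Proposition 4 in case (a) and Proposition 6 in case (b). ∎

### D. Chaotic Attractor versus Strange Attractor

Two examples show that the hypotheses are needed.

**A nonstrange chaotic attractor.** Suspend a hyperbolic automorphism of $\mathbb T^{u+1}$ with one stable direction. This gives an Anosov flow on a closed manifold $\mathbb A$ of dimension $u+2$, with volume as its SRB measure. Embed $\mathbb A$ in some $\mathbb R^n$. Lift the vector field to a tubular neighborhood using the normal connection, so that the lift preserves $d$. Add $-\nabla\Psi$, where $\Psi=d^2/2$, and cut off away from $\mathbb A$.

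The resulting attractor is chaotic of index $u$ and satisfies (V3) with $D=I$. So the threshold $u+2$ in Proposition 4 is sharp for every $u$.

**A strange nonchaotic attractor.** Let $\mathbb A$ be the Koch arc in the plane. Let $g=\log|\varphi|$, where $\varphi$ maps the complement of $\mathbb A$ conformally onto the exterior of the unit disc, fixing infinity. The function $g$ has no critical points. Near $\mathbb A$, Beurling's estimate gives $g\le C\sqrt d$, and harmonicity gives $|\nabla^jg|\le C_jd^{-j}$. Hence $\Psi=e^{-1/g}$ extends smoothly by zero.

For $f=-\nabla\Psi$, the arc is an attractor of dimension $\log4/\log3$ satisfying (V3) with $D=I$. So chaos cannot be dropped from Proposition 4, and exponential stability cannot be dropped from Proposition 6.

## VIII. CONCLUSION

Every attractor of a smooth flow in dimension at least three has a potential whose gradient part is integrable along every trajectory and decays faster than exponentially along almost every one. The construction uses a single series in flow coordinates and needs no self-similarity or hyperbolicity.

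Stronger forms of the decomposition restrict the attractor. Uniform vanishing of the gradient part forces a chaotic attractor of index $u$ to have dimension at least $u+2$. A continuous positive definite dissipation matrix forces an exponentially stable attractor to have integer dimension. The Lorenz equations admit neither, whichever $C^1$ potential is chosen. Our criteria leave open the case of chaotic attractors that have positive $\mathcal H^{u+2}$ measure and are not exponentially stable.
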